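\documentclass[11pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zb}{{\bar z}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\begin{document}

\title{Willmore Energies of Soliton Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Bohle and Peters, the Willmore energies attained by
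  immersed soliton spheres in 3--space are the numbers $4\pi d$ with
  $d\in\N\setminus\{0,2,3,5,7\}$. We give a short proof that works directly
  with the Dirac equation. In the critical cases $d=5,7$ the potential and
  its derivatives are the coefficients of a constant 2--form, which becomes
  symplectic after an inversion of the surface. This produces a rational
  contact curve. A degree count rules it out for $d=5$, and three linear
  equations rule it out for $d=7$. One matrix formula gives examples for all
  admissible $d$.
\end{abstract}

\maketitle

\section{Introduction}

For several classes of immersed spheres in $\R^3$ the Willmore energy
$W=\int\mathcal H^2\,dA$ takes its values in $4\pi\N$ and leaves out the same
few multiples. Bryant~\cite{Br88} discovered this for Willmore spheres. The
same gaps appear for Taimanov's spheres with reflectionless
potentials~\cite{Ta99} and for Bryant spheres with smooth ends~\cite{BP09}.
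Bohle and Peters~\cite{BP} placed all three classes inside the class of
\emph{soliton spheres}, defined by equality in the quaternionic Pl\"ucker
estimate of Ferus, Leschke, Pedit, and Pinkall~\cite{FLPP01}. They proved
\cite[Theorem~8.14]{BP} that the set of Willmore energies of immersed soliton
spheres in 3--space is
\[
  4\pi\,(\N\setminus\{0,2,3,5,7\}).
\]

The difficulty lies in the values $20\pi$ and $28\pi$. In~\cite{BP} these are
excluded in two stages. The first shows that a soliton sphere with
$16\pi\le W\le32\pi$ is a Willmore sphere or a Bryant sphere with smooth
ends. It involves B\"acklund and Darboux transformations and superminimal
curves in the three 4--dimensional space forms. The second stage quotes the
known gaps for these two classes, which rest on the non--existence of
unbranched rational null curves of degree 5 and 7 in the 3--quadric. That
result is stated in~\cite{Br88} and proven in~\cite{Br19} by going through
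normal forms of contact curves in $\CP^3$. Kusner and Schmitt~\cite{KS}
obtain the corresponding statement for minimal surfaces from the spinor
representation.

This paper contains a proof of the theorem of Bohle and Peters that does not
need the first stage and proves what it needs from the second. It rests on
three observations for which we know no earlier source. Firstly, the contact
structure can be written down in terms of the potential of the Dirac
operator (Lemma~\ref{lem:omega}). Secondly, it cannot degenerate if the mean
curvature has a regular zero, and an inversion always creates such a zero
(Lemma~\ref{lem:inversion}). This removes the distinction between space
forms. Thirdly, pairing a contact curve with its own branch points reduces
Bryant's non--existence result to three linear equations
(Proposition~\ref{pro:contact}). The classification
\cite[Theorem~8.11]{BP} is neither used nor reproven.

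Section~\ref{sec:sos} recalls the definition of soliton spheres and states
the general results we rely on: the Weierstrass representation, the
behavior of holomorphic sections at their zeros, and the Pl\"ucker estimate.
In Section~\ref{sec:examples} we realize all admissible energies. In
Section~\ref{sec:equality} we attach a 2--form and a rational curve to a
2--dimensional linear system with equality. Section~\ref{sec:numbers}
excludes $20\pi$ and $28\pi$ and ends with the theorem.

\section{Soliton spheres and the Dirac equation}\label{sec:sos}

We fix notation and translate the M\"obius invariant definition of soliton
spheres into a condition on Dirac spinors. Quaternions act on vector spaces
from the right, $\C=\R\oplus\R\ii\subset\HH$, and $\R^3=\Im\HH$. On $\CP^1$
we use the coordinates $z=x+\ii y$ and $w=-1/z$, and $*dz=\ii\,dz$.

\subsection{Linear systems}\label{sec:pluecker}
The following is taken from \cite[Sections~3.3, 4.1 and
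Corollary~4.8]{FLPP01}. Let $L$ be a quaternionic holomorphic line bundle
over $\CP^1$ with Willmore energy $W(L)$. In a coordinate centered at $p$, a
non--trivial holomorphic section has the form $z^k\varphi+O(|z|^{k+1})$ with
$\varphi(p)\neq0$, and $k$ is called its order at $p$. The sections in a
\emph{linear system} $H$, i.e., a quaternionic vector space of holomorphic
sections, have exactly $r=\dim H$ different orders
$n_0(p)<\dots<n_{r-1}(p)$ at $p$. The number $\ord_pH=\sum_j(n_j(p)-j)$ is
zero except at finitely many \emph{Weierstrass points}, and
$|\ord H|=\sum_p\ord_pH$ enters the \emph{Pl\"ucker estimate}
\begin{equation}\label{eq:pluecker}
  W(L)\ge4\pi\big[\,r(r-1-\deg L)+|\ord H|\,\big].
\end{equation}
One calls $H$ \emph{base point free} if $n_0(p)=0$ for all $p$.

\subsection{Soliton spheres}\label{sec:def}
A conformal immersion into $S^4=\HP^1$ comes with two M\"obius invariant
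holomorphic line bundles, each carrying a 2--dimensional canonical linear
system.

\begin{Def}[{\cite[Section~5.1]{BP}}]
  A \emph{soliton sphere} is a conformal immersion $\CP^1\to\HP^1$ for which
  at least one of the canonical linear systems lies in a linear system with
  equality in~\eqref{eq:pluecker}.
\end{Def}

By construction this notion is invariant under projective transformations of
$\HP^1$, for example under $f\mapsto(f-c)^{-1}$.

Let $f\colon\CP^1\to\Im\HH$ be a conformal immersion with mean curvature
$\mathcal H$, Gaussian curvature $K$, and Gauss map $N$, so that
$*df=Ndf=-dfN$. Then both bundles have the same description, see
\cite[Section~1]{FLPP01} and \cite[Appendix~A]{BP}: the holomorphic sections
are the maps $h\colon\CP^1\to\HH$ with $*dh=Ndh$, the canonical linear system
is spanned by $1$ and $f$, the degree is $1$, and the Willmore energy is the
M\"obius invariant integral $\int(\mathcal H^2-K)\,dA=W(f)-4\pi$. Thus $f$ is
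a soliton sphere if and only if $1$ and $f$ lie in an $(r+1)$--dimensional
space $\hat H$ of such maps with
\begin{equation}\label{eq:moebius}
  W(f)=4\pi\big(r^2+|\ord\hat H|\big).
\end{equation}

\subsection{Weierstrass representation}\label{sec:weierstrass}
A \emph{potential} is a smooth function $q\colon\C\to\R$ such that $|z|^2q$
is smooth at $w=0$. A \emph{spinor} is a smooth map
$\psi=a+\jj b\colon\C\to\HH$, with complex components $a$ and $b$, such that
$z\psi=za+\jj\zb b$ is smooth at $w=0$. In the coordinate $w$ they are
represented by $|z|^2q$ and $z\psi$. A \emph{Dirac spinor} for $q$ is a
spinor that solves
\begin{equation}\label{eq:dirac}
  a_\zb=qb,\qquad b_z=-qa,
\end{equation}
or equivalently $\psi_x+\ii\psi_y+2q\jj\psi=0$. The Dirac spinors are the
holomorphic sections of a quaternionic holomorphic line bundle of degree
$-1$, whose complex structure is left multiplication by $\ii$ and whose
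Willmore energy is $4\int q^2dx\,dy$, see~\cite{PP98,FLPP01}. For an
$r$--dimensional linear system of Dirac spinors, \eqref{eq:pluecker} becomes
\begin{equation}\label{eq:spin}
  4\int_\C q^2\,dx\,dy\ \ge\ 4\pi\big(r^2+|\ord H|\big).
\end{equation}

Two spinors define a 1--form $(\psi,\varphi)=\bar\psi\,\kk\,dz\,\varphi$ on
$\CP^1$. The Weierstrass representation (\cite[Theorem~4.4]{PP98},
\cite[Theorems~1 and~2]{Ta99}) states that the conformal immersions
$f\colon\CP^1\to\Im\HH$ are precisely the maps with $df=(\psi,\psi)$, where
$\psi$ is a Dirac spinor without zeros on $\CP^1$ for some potential $q$.
Moreover, for the appropriate choice of unit normal,
\[
  2q=\mathcal H\,|\psi|^2,\qquad W(f)=4\int_\C q^2\,dx\,dy .
\]

The next lemma is \cite[Theorem~5.3]{BP} for surfaces in $\R^3$. We include
its proof, written in coordinates.

\begin{Lem}\label{lem:euclid}
  The immersion $f$ is a soliton sphere if and only if $\psi$ lies in a
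  linear system $H$ of Dirac spinors with equality in~\eqref{eq:spin}.
\end{Lem}

\begin{proof}
  We have $N=-\bar\psi\,\ii\,\bar\psi^{-1}$. As $\psi$ has no zeros,
  $\varphi\mapsto(\psi,\varphi)$ is a bijection from the spinors onto the
  1--forms $\eta$ with $*\eta=N\eta$. The Dirac equation for $\psi$ gives
  \[
    d(\psi,\varphi)
    =\bar\psi\,\jj\,(\varphi_x+\ii\varphi_y+2q\jj\varphi)\,dx\wedge dy .
  \]
  Since closed 1--forms on $\CP^1$ are exact, $dh=(\psi,\varphi)$ defines a
  linear map $h\mapsto\varphi$ from the solutions of $*dh=Ndh$ onto the Dirac
  spinors. Its kernel consists of the constants, and $f\mapsto\psi$. So the
  $(r+1)$--dimensional systems $\hat H\ni1,f$ correspond to the
  $r$--dimensional systems $H\ni\psi$. If $H$ has the orders
  $n_0,\dots,n_{r-1}$ at $p$, then $\hat H$ has the orders
  $0,n_0+1,\dots,n_{r-1}+1$. Hence $|\ord\hat H|=|\ord H|$, and
  \eqref{eq:moebius} is equality in~\eqref{eq:spin}.
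\end{proof}

\section{Example: reflectionless potentials}\label{sec:examples}

As in~\cite{BP}, the admissible energies are realized by Taimanov's spheres.
The formulae below are a version of the classical multi--soliton formulae,
which Taimanov \cite[\S4]{Ta99} derives from the Marchenko equations. Here we
verify them by differentiation.

\begin{Pro}\label{pro:examples}
  Let $0=k_0<\dots<k_{r-1}$ be integers and $d=\sum_j(2k_j+1)$. Then there is
  an immersed soliton sphere in $\R^3$ with $W=4\pi d$.
\end{Pro}

\begin{proof}
  Put $u=(z^{k_0},\dots,z^{k_{r-1}})^T$ and
  \[
    Z=\int_0^zuu^Tdz=zDCD,\qquad D=\diag(z^{k_j}),\qquad
    C_{ij}=\frac1{k_i+k_j+1}.
  \]
  The matrix $C$ is invertible, being the Gram matrix of the functions
  $t^{k_j}$ on $[0,1]$. As $Z$ is symmetric, $G=(1+\bar ZZ)^{-1}$ exists and
  is Hermitian. It satisfies $ZG=\bar GZ$ and $1-ZG\bar Z=\bar G$. Define a
  real function and two row vectors by
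  \[
    q=u^TG\bar u,\qquad a=u^TG,\qquad b=-\bar u^TZG .
  \]
  From $G_\zb=-G\bar u\bar u^TZG$ and $G_z=-G\bar Zuu^TG$ we get
  \[
    a_\zb=qb,\qquad b_z=-\bar u^T(1-ZG\bar Z)u\,a=-qa .
  \]
  Thus every $\psi_j=a_j+\jj b_j$ solves~\eqref{eq:dirac}. The $j$--th column
  of $Z$ is $O(|z|^{k_j+1})$, so $a=u^T-a\bar ZZ$ and $b=-\bar u^T\bar GZ$
  show that $\psi_j=z^{k_j}+O(|z|^{k_j+1})$ at $z=0$.

  At infinity we use $Y=Z^{-1}$ and $v=zYu=D^{-1}C^{-1}(1,\dots,1)^T$. Both
  are polynomial in $w$, and $v_j$ and the $j$--th column of $Y$ are
  $O(|w|^{k_j})$. With $F=(1+\bar YY)^{-1}$ we have $G=YF\bar Y$ and therefore
  \[
    |z|^2q=v^TF\bar v,\qquad za=v^TF\bar Y,\qquad
    \zb b=-\bar v^T\bar F=-\bar v^T+\bar v^T\bar FY\bar Y .
  \]
  So $q$ is a potential, and $\psi_j$ is a Dirac spinor of order at least
  $k_j$ at $\infty$. The span $H$ of the $\psi_j$ has dimension $r$, with
  $n_j(0)=k_j$ and $n_j(\infty)\ge k_j$. Hence
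  \begin{equation}\label{eq:count}
    r^2+|\ord H|\ \ge\ r^2+2\sum_j(k_j-j)=d .
  \end{equation}

  The function $\tau=\det(1+\bar ZZ)$ satisfies
  $(\log\tau)_\zb=\tr(G\bar u\bar u^TZ)=-b\bar u$, and so
  $(\log\tau)_{z\zb}=q\,a\bar u=q^2$. Since
  $\tau=(\det C)^2|z|^{2d}\det(1+\bar YY)$, Stokes' theorem gives
  $4\int q^2dx\,dy=4\pi d$. Comparing with~\eqref{eq:spin}, we find equality
  in both \eqref{eq:spin} and~\eqref{eq:count}. In particular
  $n_0(\infty)=0$, and there are no Weierstrass points other than $0$ and
  $\infty$. Thus $H$ is base point free.

  The pairs $(p,\psi)\in\CP^1\times H$ with $\psi(p)=0$ therefore form a
  manifold of real dimension $4r-2$, which cannot project onto
  $H\cong\R^{4r}$. So some $\psi\in H$ has no zeros, and
  Lemma~\ref{lem:euclid} applies.
\end{proof}

\section{Equality for 2--dimensional linear systems}\label{sec:equality}

Throughout this section $H$ is a base point free, 2--dimensional linear
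system of Dirac spinors with equality in~\eqref{eq:spin}, that is,
\begin{equation}\label{eq:equality}
  \int_\C q^2\,dx\,dy=\pi(4+m),\qquad m=|\ord H| .
\end{equation}
We choose $z$ such that $\infty$ is not a Weierstrass point and write
$U\subset\C$ for the complement of the Weierstrass points.

\subsection{The Wronskian frame}
Regard $H$ as a 4--dimensional complex vector space. From now on
$a(\varphi)$ and $b(\varphi)$ denote the components of $\varphi\in H$, so
that $a$ and $b$ are smooth maps from $\C$ to the complex dual $H^*$. They
satisfy $a(\varphi\jj)=-\overline{b(\varphi)}$ and
$b(\varphi\jj)=\overline{a(\varphi)}$, as well as \eqref{eq:dirac} and its
consequences
\begin{equation}\label{eq:mixed}
  a_{z\zb}=q_zb-q^2a,\qquad b_{z\zb}=-q_\zb a-q^2b .
\end{equation}

Let $p\in\C$ and $k=\ord_pH\ge0$, and translate $p$ to $z=0$. Then $H$
contains spinors $\psi_0=1+O(|z|)$ and $\psi_1=z^{k+1}+O(|z|^{k+2})$.
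Evaluating $a,b,a_z,b_\zb$ (rows) on the complex basis
$\psi_0,\psi_0\jj,\psi_1,\psi_1\jj$ (columns) gives the matrix
\begin{equation}\label{eq:local}
  \left[\begin{pmatrix}I&0\\ *&(k+1)I\end{pmatrix}+O(|z|)\right]
  \diag(1,1,z^k,\zb^k),
\end{equation}
where $I$ is the $2\times2$ identity. In particular $a,b,a_z,b_\zb$ is a
frame of $H^*$ over $U$. The corresponding frame in the coordinate $w$ is
\begin{equation}\label{eq:infty}
  za,\qquad \zb b,\qquad z^3a_z+z^2a,\qquad \zb^3b_\zb+\zb^2b,
\end{equation}
and it is smooth and linearly independent at $w=0$.

The integration in the following proof is the 2--dimensional case of the
Pl\"ucker formula of~\cite{FLPP01}.

\begin{Lem}\label{lem:ode}
  There are smooth functions $\alpha,\beta\colon U\to\C$ such that
  \begin{gather}
    a_{zz}=\alpha a_z+\beta a,\qquad
    b_{\zb\zb}=\bar\alpha b_\zb+\bar\beta b,\label{eq:ode}\\
    q_{zz}=\alpha q_z+\beta q,\qquad \alpha_\zb=-q^2,\qquad
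    \beta_\zb=\alpha q^2-3qq_z.\label{eq:compat}
  \end{gather}
\end{Lem}

\begin{proof}
  Write $a_{zz}=\alpha a_z+\beta a+\rho b_\zb+\sigma b$. Evaluating on
  $\varphi\jj$ and conjugating gives
  $b_{\zb\zb}=\bar\alpha b_\zb+\bar\beta b-\bar\rho a_z-\bar\sigma a$. Now
  differentiate the first equation by $\zb$ and compare with
  $a_{zz\zb}=q_{zz}b-3qq_za-q^2a_z$, which follows from~\eqref{eq:mixed}. The
  coefficients of $a_z$, $b_\zb$, $a$, and $b$ yield
  \begin{align*}
    \alpha_\zb&=|\rho|^2-q^2, & \sigma&=-\rho_\zb-\bar\alpha\rho,\\
    \beta_\zb&=\alpha q^2-3qq_z+\rho\bar\sigma, &
    q_{zz}&=\alpha q_z+\beta q+\rho\bar\beta+\sigma_\zb .
  \end{align*}
  It thus suffices to prove $\rho=0$.

  The smooth function $\Delta=\det(a,b,a_z,b_\zb)$ satisfies
  $\Delta_z=\alpha\Delta$. By~\eqref{eq:local}, its Taylor expansion at a
  point $p$ with $\ord_pH=k$ begins with a non--zero multiple of
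  $|z-p|^{2k}$. Hence $\alpha-k/(z-p)$ is bounded near $p$.
  By~\eqref{eq:infty}, $|z|^8\Delta$ is smooth and non--zero at $w=0$, so
  $\alpha=-4/z+O(|z|^{-2})$ at infinity. Stokes' theorem, applied to a large
  disc with small discs around the Weierstrass points removed, gives in the
  limit
  \[
    \int_U(|\rho|^2-q^2)\,dx\,dy=\lim\frac1{2\ii}\oint\alpha\,dz=-\pi(4+m).
  \]
  Together with~\eqref{eq:equality} this forces $\rho=0$.
\end{proof}

\subsection{The 2--form of the potential}
By Lemma~\ref{lem:ode}, the potential solves the same second order equation
as $a$. Being real, it also solves the same equation as $b$. This suggests
that $q$ is a constant bilinear expression in $a$ and $b$. For every point of
$U$ define an alternating complex bilinear form $\omega$ on $H^*$ by
\begin{equation}\label{eq:omega}
\begin{aligned}
  \omega(a,b)&=q, & \omega(a_z,b)&=q_z, & \omega(a,a_z)&=0,\\
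  \omega(a,b_\zb)&=q_\zb,\quad & \omega(a_z,b_\zb)&=q_{z\zb}+q^3,\quad &
  \omega(b,b_\zb)&=0 .
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:omega}
  The form $\omega$ does not depend on the point of $U$. It is
  non--degenerate if $q=0$ and $dq\neq0$ at some point of $U$.
\end{Lem}

\begin{proof}
  To prove $\omega_z=0$ we compute
  $\omega(\xi_z,\eta)+\omega(\xi,\eta_z)$ for the six pairs $(\xi,\eta)$
  in~\eqref{eq:omega}, using \eqref{eq:dirac}, \eqref{eq:mixed},
  and~\eqref{eq:ode}:
  \[
  \begin{array}{ll@{\qquad}ll}
    (a,b): & q_z, & (a,b_\zb): & (q_{z\zb}+q^3)-q^3,\\[2pt]
    (a_z,b): & \alpha q_z+\beta q, &
    (a_z,b_\zb): & \alpha(q_{z\zb}+q^3)+\beta q_\zb-q^2q_z,\\[2pt]
    (a,a_z): & 0, & (b,b_\zb): & -qq_\zb+qq_\zb .
  \end{array}
  \]
  Each result is the $z$--derivative of the value prescribed
  in~\eqref{eq:omega}. For $(a_z,b)$ this is the first equation
  of~\eqref{eq:compat}. For $(a_z,b_\zb)$ it follows from the
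  $\zb$--derivative of that equation, which by the other two reads
  \[
    q_{zz\zb}=\alpha(q_{z\zb}+q^3)+\beta q_\zb-4q^2q_z .
  \]
  As $q$ is real, \eqref{eq:omega} and all equations just used remain valid
  if one exchanges $\partial_z$ with $\partial_\zb$ and replaces
  $(a,b,\alpha,\beta)$ by $(b,-a,\bar\alpha,\bar\beta)$. So $\omega_\zb=0$ as
  well, and $\omega$ is constant on the connected set $U$. Its Pfaffian in
  the frame $a,b,a_z,b_\zb$ is $q(q_{z\zb}+q^3)-|q_z|^2$, which proves the
  second claim.
\end{proof}

\subsection{The rational curve}
We say that a holomorphic map $\gamma\colon\C\to\C^4\setminus\{0\}$
\emph{branches to order at least $k$} at $p$ if near $p$, up to a nowhere
vanishing holomorphic factor, it equals $\gamma(p)+O(|z-p|^{k+1})$. It is a
\emph{contact curve} if $\Omega(\gamma,\gamma')=0$ for some complex
symplectic form $\Omega$ on $\C^4$. The curve in the next lemma is the
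twistor lift of the dual curve of $H$, compare \cite[Section~4.4]{FLPP01} and
\cite[Proposition~3.12 and Lemma~8.5]{BP}.

\begin{Lem}\label{lem:curve}
  There is a polynomial map $\gamma\colon\C\to H\setminus\{0\}$ of degree
  $m+3$ that lies in no complex 2--dimensional subspace and branches to order
  at least $\ord_pH$ at every Weierstrass point $p$. If $\omega$ is
  non--degenerate, then $\gamma$ is a contact curve.
\end{Lem}

\begin{proof}
  Define $e\colon U\to H$ by $a(e)=b(e)=b_\zb(e)=0$ and $a_z(e)=1$. By
  \eqref{eq:dirac}, \eqref{eq:mixed}, and~\eqref{eq:ode}, the
  $\zb$--derivatives of all four members of the frame lie in
  $\Span\{a,b,b_\zb\}$ and hence annihilate $e$. So $e$ is holomorphic.
  Differentiating by $z$ instead, we obtain successively
  \begin{equation}\label{eq:e}
    a(e')=-1,\qquad b(e')=b_\zb(e')=0,\qquad b(e'')=-q .
  \end{equation}
  Thus $e$ and $e'$ span the annihilator of $\Span\{b,b_\zb\}$. As
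  $q\not\equiv0$, the vectors $e,e',e''$ are somewhere linearly independent.
  If $\omega$ is non--degenerate, the isomorphism $H^*\to H$,
  $\xi\mapsto\omega(\xi,\cdot)$ carries $\omega$ to a symplectic form
  $\Omega$ on $H$. It maps the Lagrangian plane $\Span\{b,b_\zb\}$ onto its
  annihilator, so $\Omega(e,e')=0$.

  Now let $z=0$ be a Weierstrass point of order $k$. The coordinates of $e$
  form the third column of the inverse of~\eqref{eq:local}. The coordinates
  of $ez^k$ are therefore
  \[
    O(|z|^{k+1}),\qquad O(|z|^{k+1}),\qquad \tfrac1{k+1}+O(|z|),\qquad O(|z|).
  \]
  So $ez^k$ extends holomorphically. Division by its third coordinate gives
  \[
    \hat e=\psi_0\,y_1+\psi_0\jj\,y_2+\psi_1+\psi_1\jj\,y_3
  \]
  with holomorphic functions $y_1,y_2=O(|z|^{k+1})$ and $y_3=O(|z|)$.
  By~\eqref{eq:e} we have $b(\hat e')=0$, that is,
  \[
    b(\psi_1\jj)\,y_3'=-b(\psi_0)\,y_1'-b(\psi_0\jj)\,y_2' .
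  \]
  Every monomial in the Taylor series of the right hand side is divisible by
  $z^k$. If $y_3'$ has finite order $l$, the series of the left hand side
  begins with a non--zero multiple of $\zb^{k+1}z^l$, so $l\ge k$. Hence
  $\hat e=\psi_1+O(|z|^{k+1})$.

  It follows that $\gamma=e\prod_p(z-p)^{\ord_pH}$ is entire, has no zeros,
  and branches as claimed. By~\eqref{eq:infty}, $ez^{-3}$ has a finite
  non--zero limit at infinity. So $\gamma$ is a polynomial of degree $m+3$.
\end{proof}

\section{The gaps in the sequence of Willmore numbers}\label{sec:numbers}

Two steps remain. We show that the curve of Lemma~\ref{lem:curve} cannot be a
contact curve if $m=1$ or $m=3$, and that the condition of
Lemma~\ref{lem:omega} can be met by a M\"obius transformation.

\subsection{Contact curves of degree 4 and 6}
The following proposition is the contact curve form of Bryant's
result~\cite{Br88,Br19} on null curves of degree 5 and~7. The vanishing order
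$2k+3$ with which the proof starts can be found in
\cite[proof of Proposition~1]{Br19}.

\begin{Pro}\label{pro:contact}
  Let $\gamma\colon\C\to\C^4\setminus\{0\}$ be a polynomial contact curve of
  degree $m+3$ that lies in no 2--dimensional subspace. Suppose that it
  branches to order at least $k_i\ge1$ at distinct points $p_i$, where
  $\sum_ik_i=m$. Then $m\neq1,3$.
\end{Pro}

\begin{proof}
  Consider the polynomials $P_i(z)=\Omega(v_i,\gamma(z))$, where
  $v_i=\gamma(p_i)$. None of them is zero. Otherwise $\gamma$ would project
  to a curve with vanishing Wronskian in the symplectic plane
  $v_i^\perp/\C v_i$. That curve would lie in a 1--dimensional subspace, and
  $\gamma$ in a 2--dimensional one.

  Near $p_i$ rescale $\gamma$ to $\hat\gamma=v_i+(z-p_i)^{k_i+1}\eta$ with
  holomorphic $\eta$. The contact condition becomes
  \[
    \Omega(v_i,\hat\gamma)'=-(z-p_i)^{2k_i+2}\,\Omega(\eta,\eta').
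  \]
  So $P_i$ vanishes to order at least $2k_i+3$ at $p_i$. Since
  $\deg P_i\le m+3$, we get $2k_i\le m$. This excludes $m=1$.

  For $m=3$ it shows that there are three points $p_1,p_2,p_3$ and that
  $P_i=(z-p_i)^5\ell_i$ with non--zero polynomials $\ell_i$ of degree at most
  one. Let $\{i,j,l\}=\{1,2,3\}$. Because $\Omega$ is alternating, the
  numbers $s_{ij}=\ell_i(p_j)$ satisfy $s_{ij}=s_{ji}$. Because $\gamma$
  branches at $p_j$, we have $\gamma'(p_j)=c_j\gamma(p_j)$ for some
  $c_j\in\C$, and hence $P_i'(p_j)=c_jP_i(p_j)$. In particular
  $s_{ij}\neq0$, as $\ell_i$ cannot have a double zero. The slope of $\ell_i$
  is $(s_{ij}-s_{il})/(p_j-p_l)$, so
  \[
    c_j=\frac{P_i'(p_j)}{P_i(p_j)}
       =\frac5{p_j-p_i}+\frac{1-s_{il}/s_{ij}}{p_j-p_l}.
  \]
  The left hand side does not change if $i$ and $l$ are exchanged. Therefore
  \[
    \frac{4+s_{il}/s_{jl}}{p_j-p_i}=\frac{4+s_{il}/s_{ij}}{p_j-p_l}.
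  \]
  In terms of the non--zero numbers $t_{ij}=(p_i-p_j)/s_{ij}$ this says
  \[
    t_{12}+t_{23}=4t_{31},\qquad t_{23}+t_{31}=4t_{12},\qquad
    t_{31}+t_{12}=4t_{23}.
  \]
  But this linear system has only the trivial solution.
\end{proof}

\subsection{Zeros of the mean curvature}
Let $f\colon\CP^1\to\Im\HH$ be an immersion, and fix the sign of $\mathcal H$
such that $dN+\mathcal H\,df$ is the trace free part of $dN$. By the
classical formula for inversions, if $c\in\Im\HH$ is not on the surface, the
mean curvature of $(f-c)^{-1}=-(f-c)/|f-c|^2$ is, up to a global sign,
\[
  \mathcal H_c=\mathcal H\,|f-c|^2+2\langle f-c,N\rangle .
\]

\begin{Lem}\label{lem:inversion}
  If $f$ is not totally umbilic, there is a point $c\notin f(\CP^1)$ such
  that $\mathcal H_c$ has a zero at which $d\mathcal H_c\neq0$.
\end{Lem}

\begin{proof}
  Choose a point $p$ and a tangent vector $X$ at $p$ with
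  $v=(dN+\mathcal H\,df)(X)\neq0$. For every $c\in\Im\HH$,
  \[
    d\mathcal H_c(X)=|f(p)-c|^2\,d\mathcal H(X)+2\langle f(p)-c,v\rangle .
  \]
  The points $c$ with $\mathcal H_c(p)=0$ form a sphere or plane that touches
  the surface at $f(p)$. As $v$ is tangent to it, it contains a curve
  $c(t)=f(p)-tv+O(t^2)$. Along this curve
  $d\mathcal H_c(X)=2t|v|^2+O(t^2)$, which is non--zero for small $t\neq0$. A
  regular zero persists under small changes of $c$, and $f(\CP^1)$ is nowhere
  dense. So $c$ can be moved off the surface.
\end{proof}

\begin{The}[Bohle and Peters~\cite{BP}]\label{the:main}
  An immersed soliton sphere in 3--space with Willmore energy
  $W=\int\mathcal H^2\,dA$ exists if and only if $W=4\pi d$ with
  $d\in\N\setminus\{0,2,3,5,7\}$.
\end{The}

\begin{proof}
  Apply Proposition~\ref{pro:examples} to the sequence $(0)$, to $(0,k)$ with
  $k\ge1$, and to $(0,1,k)$ with $k\ge2$. This realizes $d=1$, all even
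  $d\ge4$, and all odd $d\ge9$.

  Conversely, let $f$ be a soliton sphere. By Lemma~\ref{lem:euclid} we have
  $W(f)=4\pi d$ with $d=r^2+|\ord H|$, where $H$ is an $r$--dimensional
  linear system. It contains a spinor without zeros and so is base point
  free. If $r=1$, then $|\ord H|=0$ and $d=1$. Otherwise $d\ge4$.

  Suppose that $d=5$ or $d=7$. Then $f$ is not totally umbilic, because
  $W(f)>4\pi$. The immersions $(f-c)^{-1}$ with $c$ off the surface are
  soliton spheres of the same energy (Section~\ref{sec:def}). By
  Lemma~\ref{lem:inversion} we may therefore assume that $\mathcal H$ has a
  regular zero, and hence an arc of regular zeros. The linear system $H$ of
  this immersion has $r=2$, since $1<d<9$. So Section~\ref{sec:equality}
  applies with $m=d-4\in\{1,3\}$. The arc meets $U$, and there the potential
  $q=\pm\frac12\mathcal H|\psi|^2$ satisfies $q=0$ and $dq\neq0$. By
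  Lemma~\ref{lem:omega} the form $\omega$ is non--degenerate. The curve
  $\gamma$ of Lemma~\ref{lem:curve} is then a contact curve, which
  contradicts Proposition~\ref{pro:contact}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP09} Christoph Bohle and G.~Paul Peters. Bryant surfaces with
  smooth ends. \emph{Comm.\ Anal.\ Geom.} {\bf 17} (2009).
  arXiv:math/0411480.

\bibitem{BP} Christoph Bohle and G.~Paul Peters. Soliton spheres.
  \emph{Trans.\ Amer.\ Math.\ Soc.} {\bf 363} (2011). Statements are numbered
  as in arXiv:0905.2162, version of May 2009.

\bibitem{Br88} Robert L.~Bryant. Surfaces in conformal geometry. \emph{The
  mathematical heritage of Hermann Weyl}, 227--240, Proc.\ Sympos.\ Pure
  Math.\ {\bf 48}, Amer.\ Math.\ Soc., Providence, RI, 1988.

\bibitem{Br19} Robert L.~Bryant. Notes on projective, contact, and null
  curves. arXiv:1905.06117.

\bibitem{FLPP01} Dirk Ferus, Katrin Leschke, Franz Pedit, and Ulrich Pinkall.
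  Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue
  estimates and energy estimates of harmonic 2--tori. \emph{Invent.\ Math.}
  {\bf 146} (2001), 507--593.

\bibitem{KS} Rob Kusner and Nick Schmitt. The spinor representation of
  surfaces in space. arXiv:dg-ga/9610005.

\bibitem{PP98} Franz Pedit and Ulrich Pinkall. Quaternionic analysis on
  Riemann surfaces and differential geometry. \emph{Doc.\ Math.}, Extra
  Volume ICM 1998, Vol.~II, 389--400.

\bibitem{Ta99} Iskander A.~Taimanov. The Weierstrass representation of
  spheres in $\R^3$, the Willmore numbers, and soliton spheres. \emph{Proc.\
  Steklov Inst.\ Math.} {\bf 225} (1999), 322--343. arXiv:math/9801022.

\end{thebibliography}
\end{document}
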